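\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{summarytheorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A Short Proof that Quasi-isometry\\ of Tubular Groups Is Decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Cashen's theorem that an algorithm decides whether two tubular groups are quasi-isometric.
The groups are quasi-isometric exactly when one of finitely many systems of difference inequalities has a solution.
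Rescaling a quasi-isometry yields such a solution.
In the other direction, an elementary matching of finite sets replaces the laminations, Hall's theorem and non-amenability used in the original proof.
\end{abstract}

\section{Introduction}
When quasi-isometries are known to respect a splitting, classifying groups up to quasi-isometry becomes a question of fitting together maps between vertex groups.
For a tubular group the pieces are Euclidean planes, joined along lines.
A map between two planes must match the directions of those lines.
If there are three or more directions, then its stretch in one direction determines its stretch in the others.
Stretching is thus passed from plane to plane, and one must decide whether it can be kept bounded.

Cashen \cite{Cas10} solved this problem.
We prove his result again, in the same generality, so torsion and two-ended vertex groups are allowed.
The criterion we use is the existence of a \emph{certificate} (Definition~\ref{D:cert}), which is a version of his consistent set of strategies.

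\begin{summarytheorem}
For tubular groups $G$ and $G'$, these conditions are equivalent:
\begin{enumerate}
\item $G$ and $G'$ are quasi-isometric.
\item $G$ and $G'$ have a certificate.
\item Some quasi-isometry between their geometric models matches the planes bijectively, by affine maps.
\end{enumerate}
\end{summarytheorem}

The search for a certificate is finite, so we obtain:

\begin{maintheorem}[Cashen]
An algorithm decides, from graph of groups decompositions of two tubular groups, whether the groups are quasi-isometric.
\end{maintheorem}

The main simplification is in the construction of a quasi-isometry.
One has to pair off the planes of two trees of planes, subject to restrictions on their types and heights.
In \cite[Section~4.3]{Cas10} this is done for infinite subtrees at a time.
The subtrees are laminated by lines along which height change is proportional to the number of incident edges, extending a method of Whyte \cite{Why01}.
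Hall's theorem then matches the lines, and Whyte's theorem on non-amenable spaces \cite{Why99} makes the map bijective.

We pair off finitely many planes at a time, and no densities need to be balanced.
Translating a plane along itself produces any number of copies of a neighboring plane, all of the same type and height.
So if every member of two finite sets has some acceptable partner on the other side, we can give each member its own new copy of that partner.
This is Lemma~\ref{L:match}.

We also work directly with linear maps between planes.
This makes it unnecessary to symmetrize the patterns of lines, and it replaces the height estimates of \cite[Section~4.1]{Cas10} by a rescaling limit.
Apart from standard facts, the only result we quote is the theorem of Mosher, Sageev and Whyte \cite{MSW11} that quasi-isometries respect the splitting.
That theorem is also the starting point of \cite{Cas10}.

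\subsection{Previous Work}
The framework is Cashen's.
From \cite{Cas10} we take P--sets, types and heights, the use of two strategies to correct errors of the two signs, and the plan of extending a map over one P--set at a time after cutting lines into intervals.
We prove everything we need about these.
The role of height goes back to work on Baumslag--Solitar groups; see \cite{Why01}.
The rigidity of three directions in a plane appears in \cite[Lemma~7.2]{MSW11}.

The closest relative of Proposition~\ref{P:piece} outside \cite{Cas10} is the extension theorem of Behrstock and Neumann for colored fattened trees \cite{BN08}.
They also bring in nearby lines of a wanted color, but have no heights to control.
The idea that multiplicities of pieces in a tree do not matter is found in work of Papasoglu and Whyte \cite{PW02}.

We know of no other proof of the Main Theorem.
Cashen and Martin \cite{CM17} use stretch factors to classify groups with two-ended splittings.
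Their complete invariants require two-ended cylinder stabilizers, which tubular groups do not have.
Margolis \cite{Mar18} treats right-angled Artin groups that split over $\Z$, and Tao \cite{Tao26} treats HNN extensions of $\Z^2$ over $\Z$.

\section{Preliminaries}
\subsection{Coarse Geometry}
A map $f$ has \emph{control} $\rho$ if $d(x,y)\le R$ implies $d(fx,fy)\le\rho(R)$.
We use two standard facts.
First, controlled maps between coarsely dense subsets of length spaces that are mutually inverse up to bounded error are quasi-isometries, with constants depending only on these data.
Second, a subgroup $H$ of a finitely generated group lies in a bounded neighborhood of a subgroup $K$ if and only if $H\cap K$ has finite index in $H$.

\subsection{Bass--Serre Theory}
Throughout, $G$ is the fundamental group of a finite connected graph of groups $\Gamma$ with Bass--Serre tree $T$; see \cite{Ser03}.
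The stabilizer of an object $t$ is written $G_t$.
Primes denote the corresponding objects for a second group $G'$.

We call $\Gamma$ \emph{reduced} if an edge injection is surjective only when the edge is a loop.
In that case $T$ has no leaves.
Any $\Gamma$ can be reduced by collapsing edges.
As input to an algorithm, $\Gamma$ is given by finite presentations of the vertex and edge groups, together with words describing the edge injections.

\subsection{Virtually Abelian Groups}\label{S:abelian}
Let $H$ have a normal subgroup $N\cong\Z^n$ of finite index, and put $V_H=N\otimes\R$.
This space is unchanged on passing to subgroups of finite index, and $H$ acts on it by conjugation through a finite group.
Since $H^2(H/N;V_H)=0$, this action is the linear part of an action on an affine space $E_H$ in which $N$ acts by the translations $N\subset V_H$.

If $K\le H$, then $V_K\subset V_H$, and this inclusion is the linear part of a $K$-equivariant affine map $E_K\to E_H$.
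Indeed, $K$ acts through a finite group on the affine space of all maps with that linear part, so it fixes the barycenter of an orbit.

\section{Tubular Groups}
\subsection{Definition and Rigidity}
\begin{definition}\label{D:tubular}
The group $G$ is \emph{tubular} if $\Gamma$ is reduced and:
\begin{enumerate}
\item Edge groups are virtually $\Z$, and vertex groups are virtually $\Z$ or virtually $\Z^2$. A vertex of $T$ of the second kind is called a \emph{flat}.
\item There is a flat, and every flat has two incident edges whose stabilizers are not commensurable.
\end{enumerate}
\end{definition}

This is the class of \cite[Section~3.1]{Cas10}, where $\Gamma$ is likewise assumed reduced.
To compare the definitions, recall that a group quasi-isometric to $\Z^n$ is virtually $\Z^n$ \cite{BG96}.
The requirement on edges in (2) is the crossing graph condition.

\begin{theorem}[{\cite[Theorem~1.6]{MSW11}}]\label{T:MSW}
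Let $f\colon G\to G'$ be a quasi-isometry of tubular groups.
There is an $R$ such that the image of each left coset of a vertex or edge group of $\Gamma$ is within Hausdorff distance $R$ of a left coset of a vertex or edge group of $\Gamma'$.
\end{theorem}

The cited theorem applies for the following reasons.
The local groups are virtually abelian, hence coarse Poincar\'e duality groups of coarse finite type, and the depth is finite.
The depth zero rafts are the individual flats, so none is a line, and they satisfy the crossing graph condition.

\subsection{Geometric Models}
For each vertex or edge $t$ of $T$, let $V_t$ and $E_t$ be the spaces that Section~\ref{S:abelian} associates to $G_t$.
Choose Euclidean norms $|\cdot|_v$ on the spaces $V_v$, and affine maps $E_e\to E_v$ as above for edges $e$ incident to $v$.
Make all choices $G$-equivariantly.
The image of $E_e$ in $E_v$ is an \emph{edge line}.
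If $v$ is a flat, then $E_v$ is a \emph{plane}.

The \emph{geometric model} $X$ is the following length space.
Start with the disjoint union of the $E_v$.
For each edge $e$ and each point of $E_e$, join the two images of that point by a unit segment, called a \emph{rung}.

A bounded subset of $E_v$ meets the edge lines of only finitely many edges, because $G_v$ acts properly and each $G_e$ acts cocompactly on its line.
By induction on the number of rungs crossed, a ball in $X$ meets only finitely many $E_v$, each in a bounded set.
So the action of $G$ is metrically proper and cobounded.
By the \v{S}varc--Milnor argument, orbit maps are quasi-isometries.
They take cosets of vertex and edge groups uniformly close to the spaces $E_v$ and the edge lines.
Coboundedness also gives a single function $\rho$ such that
\begin{equation}\label{E:proper}
d_X(x,y)\le |x-y|_v\le \rho(d_X(x,y))\qquad\text{for all $v$ and all }x,y\in E_v .
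\end{equation}

\subsection{P--sets}\label{S:psets}
Call two edges of $T$ equivalent if their stabilizers are commensurable.
The union $C$ of the edges in a class is a \emph{P--set} \cite{Cas10}, or a cylinder in the language of \cite{GL11}.
It is a subtree, since an infinite group fixing two edges fixes the segment between them.
All edges $e$ of $C$ have the same line $V_e$, which we denote by $V_C$.

A vertex that is not a flat lies in just one P--set.
The P--sets $C$ containing a flat $v$ correspond bijectively to the lines $V_C\subset V_v$, which we call the \emph{directions} of $v$.
There are finitely many directions, and at least two.
Since the P--sets are subtrees partitioning the edges of $T$, the incidence graph of flats and P--sets is a tree, the \emph{tree of P--sets}.

The stabilizer $G_C$ acts on $C$ with finite quotient, since an element taking one edge of $C$ to another preserves $C$.
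Each P--set contains a flat, for otherwise it would be all of $T$.
It has no leaves, so it is unbounded and contains infinitely many flats.
The \emph{type} of a flat $v$ in $C$ is the $G$-orbit of the pair $(v,C)$.
There are finitely many types.

A nonzero $z\in V_C$ defines a \emph{height} $h(v)=\log|z|_v$ on the vertices of $C$.
Changing $z$ adds a constant to $h$.
Heights of adjacent vertices differ by at most a constant $\mu$ independent of $C$.
An element $g\in G_C$ acts on $V_C$ by a scalar $\chi(g)$, and
\[h(gv)=h(v)-\log|\chi(g)|.\]
Call $C$ \emph{unimodular} if $|\chi|\equiv1$.
In that case $h$ takes finitely many values, and
\[|z|_C=\max_{v\in C}|z|_v\]
defines a norm on $V_C$.
These norms are $G$-invariant.
If $C$ is not unimodular, then $h$ is unbounded above and below on its flats.

Let $X_C\subset X$ be the part of $X$ lying over $C$, with its own path metric.
The line $V_C$ acts on $X_C$ freely and isometrically by translations.
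The quotient $B_C$ is a metric tree.
It is obtained from $C$ by replacing each flat $v$ with the line $L_v=E_v/V_C$.
The number of edges of $C$ that meet a ball in $B_C$ is bounded in terms of the radius.

\section{Quasi-isometries Between Tubular Groups}
Section~\ref{S:cert} derives a certificate from a quasi-isometry.
Section~\ref{S:find} decides whether a certificate exists.
Section~\ref{S:build} turns a certificate into a quasi-isometry.

\subsection{Certificates}\label{S:cert}
Let $v$ and $v'$ be flats of $T$ and $T'$.
A \emph{pattern map} is a linear isomorphism $A\colon V_v\to V_{v'}$ that carries the directions of $v$ bijectively to those of $v'$.
It assigns to each P--set $D\ni v$ a P--set $A(D)\ni v'$.
When both are unimodular, put
\[s_D(A)=\log\frac{|Az|_{A(D)}}{|z|_D},\qquad 0\ne z\in V_D .\]

\begin{definition}\label{D:cert}
Let $\M$ be a nonempty $(G\times G')$-invariant set of pairs $(C,C')$ of P--sets, in each of which both or neither are unimodular.
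Let $\theta_+$ and $\theta_-$ be invariant real functions on the unimodular pairs in $\M$.
Given $(C,C')\in\M$ and a sign $\eps$, an \emph{$\eps$-witness} between flats $v\in C$ and $v'\in C'$ is a pattern map $A\colon V_v\to V_{v'}$ such that:
\begin{enumerate}
\item[(W1)] $A(C)=C'$, and $(D,A(D))\in\M$ for every P--set $D\ni v$.
\item[(W2)] If $C$ is unimodular, then every unimodular $D\ni v$ satisfies
\[\eps s_D(A)-\theta_\eps(D,A(D))\le \eps s_C(A)-\theta_\eps(C,C').\]
\end{enumerate}
We call $(\M,\theta_+,\theta_-)$ a \emph{certificate} if, for each $(C,C')\in\M$ and each $\eps$, every flat of either P--set is joined by an $\eps$-witness to some flat of the other.
\end{definition}

Nonzero scalar multiples and $(G\times G')$-translates of witnesses are witnesses.
In particular, the existence of an $\eps$-witness depends only on the types of the two flats.

\begin{proposition}\label{P:necessary}
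Quasi-isometric tubular groups have a certificate.
\end{proposition}
\begin{proof}
Let $f\colon X\to X'$ be a quasi-isometry.

\smallskip\noindent\emph{Step 1: maps of planes.}
By Theorem~\ref{T:MSW}, and because $\Z$ and $\Z^2$ are not quasi-isometric, $f$ and its coarse inverse take planes uniformly close to planes and edge lines uniformly close to edge lines.
Considering stabilizers, we see three things.
Distinct planes are at infinite Hausdorff distance.
Two edge lines are at finite Hausdorff distance exactly when they belong to the same P--set.
An edge line of $C$ lies in a bounded neighborhood of the plane $E_v$ exactly when $v\in C$.
Hence $f$ induces an isomorphism $\phi$ of trees of P--sets.

For each flat $v$, move $f|_{E_v}$ a uniformly bounded distance to get a map $f_v\colon E_v\to E_{\phi v}$.
By \eqref{E:proper}, these are quasi-isometries of Euclidean planes with uniform constants.

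If $v\in C$, then $f_v$ takes each line parallel to $V_C$ into a uniform neighborhood of a line parallel to $V_{\phi C}$.
It suffices to check this for edge lines, since they are coarsely dense among the parallels.
The image of an edge line of $C$ is uniformly close in $X'$ to an edge line $\ell$ of $\phi C$.
If $\ell$ is not in $E_{\phi v}$, then all paths from $E_{\phi v}$ to $\ell$ pass through the line in $E_{\phi v}$ of the first edge from $\phi v$ toward $\ell$.
That edge belongs to the subtree $\phi C$.
In either case the claim follows from \eqref{E:proper}.

\smallskip\noindent\emph{Step 2: rescaling.}
Choose an origin $x_v$ in each plane of $X$ and of $X'$.
There are countably many flats, so a diagonal argument gives $t_n\to\infty$ such that
\[\hat f_v(y)=\lim_{n\to\infty} \frac{f_v(x_v+t_ny)-x_{\phi v}}{t_n}\]
exists for all flats $v$ and all $y\in V_v$.
The maps $\hat f_v\colon V_v\to V_{\phi v}$ are uniformly bilipschitz embeddings fixing $0$.
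For $C\ni v$, they take lines parallel to $V_C$ into lines parallel to $V_{\phi C}$.

If $v,w\in C$, then $\hat f_v=\hat f_w$ on $V_C$.
To see this, translate a path in $X_C$ from $x_v$ to $x_w$.
This shows that $d_X(x_v+z,x_w+z)$ is bounded as $z$ ranges over $V_C$, and similarly in $X'$.
Now $f_v(x_v+z)$ is boundedly close to $x_{\phi v}+z'$ for some $z'\in V_{\phi C}$.
Hence $f_w(x_w+z)$ is boundedly close to $x_{\phi w}+z'$, in $X'$ and so also in $E_{\phi w}$.
The errors vanish in the limit.

If $v$ has at least three directions, then $\hat f_v$ is linear.
Indeed, choose linear coordinates in the source and target so that three corresponding directions are $x=0$, $y=0$ and $x+y=0$.
Then $\hat f_v(x,y)=(p(x),q(y))$, where $p(0)=q(0)=0$ and $p(x)+q(y)$ depends only on $x+y$.
So $p=q$, and this continuous function is additive.

Fix a nonzero $z_C\in V_C$ for each $C$.
Let $A_v$ be the linear map that agrees with $\hat f_v$ on $z_C$ for all $C\ni v$.
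It exists by the last paragraph if $v$ has three or more directions, and trivially if $v$ has two.
The $A_v$ are pattern maps with $A_v(C)=\phi C$, and $A_v|_{V_C}$ does not depend on $v\in C$.
They are uniformly bilipschitz, because only finitely many angles occur between directions.

\smallskip\noindent\emph{Step 3: the certificate.}
The heights on $C$ and $\phi C$ defined by $z_C$ and $A_vz_C$ differ by a uniformly bounded amount at corresponding flats.
So $C$ is unimodular exactly when $\phi C$ is.
In that case $s(C)=s_C(A_v)$ is independent of $v$ and is bounded independently of $C$.
Let $\M$ be the union of the orbits of the pairs $(C,\phi C)$.
On unimodular pairs put
\[\theta_\eps(C,C')=\sup\{\eps s(D) : (D,\phi D)\text{ is in the orbit of }(C,C')\}.\]

Fix $(C,C')\in\M$, a sign $\eps$ and a flat $v\in C$.
Choose pairs $(C_n,\phi C_n)$ in the orbit of $(C,C')$, with $\eps s(C_n)\to\theta_\eps(C,C')$ if $C$ is unimodular.
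Choose $v_n\in C_n$ of the same type as $v$.
After passing to a subsequence, there are a flat $v'\in C'$ and elements $g_n\in G$, $g_n'\in G'$ with
\[g_n(v_n,C_n)=(v,C),\qquad g'_n(\phi v_n,\phi C_n)=(v',C').\]
The pattern maps $g_n'A_{v_n}g_n^{-1}$ satisfy (W1) and are uniformly bilipschitz.
Along a further subsequence they induce the same bijection of directions and converge to a pattern map $A$, which also satisfies (W1).

For unimodular $D\ni v$ we have
\[\eps s_D(A)=\lim_n \eps s(g_n^{-1}D)\le\theta_\eps(D,A(D)),\]
with equality when $D=C$.
This gives (W2).
Since $\phi$ maps the flats of $C_n$ onto those of $\phi C_n$, the same argument works starting from a flat of $C'$.
\end{proof}

\subsection{Finding Certificates}\label{S:find}
\begin{proposition}\label{P:decide}
An algorithm decides from $\Gamma$ and $\Gamma'$ whether a certificate exists.
\end{proposition}
\begin{proof}
We first compute the linear data.
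For each local group, enumerate the normal subgroups of finite index and their Reidemeister--Schreier presentations.
Apply Tietze transformations to these in parallel, until the standard presentation of $\Z$ or $\Z^2$ appears.
This gives a subgroup $N$ as in Section~\ref{S:abelian}, a basis of $N$, and a way to write elements of $N$ in that basis.
So we can compute the finite matrix group by which $G_v$ acts on $V_v$, an invariant rational inner product, the rational inclusions $V_e\subset V_v$, and all directions of $v$.

Split each vertex of $\Gamma$ that represents a flat into one vertex for each $G_v$-orbit of directions.
Attach each end of an edge according to its direction.
The result is the quotient by $G$ of the disjoint union of the P--sets.
Its components are the orbits of P--sets, and the split vertices are the types.
The height difference across each edge is $\frac12\log q$ for a computable rational $q$.
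A P--set is unimodular exactly when these differences sum to zero around each cycle of its component.
In that case they determine the ratio $|z|_C/|z|_v$ for each type, and its square is rational.

There are finitely many choices of $\M$.
For each, we need witnesses for finitely many combinations of a pair, a sign and a type.
For each such combination, try every type on the other side and every bijection of directions that satisfies (W1).

If there are two directions, then the bijection is realized by a pattern map.
Rescaling that map along the direction other than $V_C$ achieves (W2), whatever $\theta_\eps$ may be.
If there are more directions, then at most one pattern map realizes the bijection, up to scalars.
Rational linear algebra finds it or shows that there is none.

Each surviving set of choices leaves a finite system of inequalities
\[\theta_i-\theta_j\le\tfrac12\log q,\qquad q\in\mathbb{Q}_{>0},\]
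whose unknowns are the values of $\theta_\pm$.
Regard each inequality as a weighted directed edge.
The system is solvable exactly when no simple directed cycle has negative weight.
This is tested by comparing finitely many rational numbers with $1$.
\end{proof}

\subsection{Building Quasi-isometries}\label{S:build}
\subsubsection{Two Lemmas on Trees}
Fix a height function on a P--set $C$.
The \emph{label} of a flat of $C$ is the pair consisting of its type and its height.

We will arrange the flats of $C$ in a rooted tree.
If $w$ has parent $u$, let $p_w\in L_u$ and $o_w\in L_w$ be the ends of the shortest path in $B_C$ between these lines.
We say that $w$ is \emph{attached} at $p_w$.
For the root $v_0$, let $o_{v_0}$ be any point of $L_{v_0}$.
Given a constant $c$, call a child $w$ of $u$ \emph{abundant} if in every interval of length $c$ in $L_u$ there is attached a child with the same label as $w$.

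\begin{lemma}\label{L:tree}
There is a constant $c\geq1$ with the following property.
For every P--set $C$ and flat $v_0\in C$, the flats of $C$ can be arranged in a tree rooted at $v_0$ so that:
\begin{enumerate}
\item[(a)] Joining each $p_w$ to $o_w$ by a unit edge gives a metric on $\bigsqcup L_v$ that is $c$-bilipschitz to the metric from $B_C$.
\item[(b)] At most $c$ children of $u$ are attached in any unit interval of $L_u$, and their heights are within $c$ of $h(u)$.
\item[(c)] Every flat $u_0$ begins a \emph{tour}.
This is a sequence $u_0,\dots,u_k$ with $k\le c$ in which $u_{i+1}$ is an abundant child of $u_i$, attached at distance less than $c$ from $o_{u_i}$, all heights are within $c$ of $h(u_0)$, and $u_1,\dots,u_k$ include every type in $C$.
\item[(d)] If $C$ is not unimodular, then $u_0$ begins a \emph{rising} tour, with $h(u_k)\geq h(u_0)+1$, and a \emph{falling} tour, with $h(u_k)\le h(u_0)-1$.
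\end{enumerate}
\end{lemma}
\begin{proof}
Choose an integer $r$ such that every vertex of every P--set is at distance less than $r/2$ from a flat of that P--set.

Give each vertex $x$ of $C$ an \emph{owner}.
If the geodesic from $x$ to $v_0$ meets a flat within $r$ steps, the owner is the first such flat.
In particular, flats own themselves.
Any other vertex takes the owner of an adjacent vertex that is nearer to the set of flats.
The vertices owned by $u$ span a subtree within distance $2r$ of $u$.
Collapsing these subtrees gives the required rooted tree.

Collapsing the same edges in $B_C$ is a $1$-Lipschitz map onto the space in (a), and $d_{B_C}(p_w,o_w)\le4r+1$.
This proves (a).
A child is within $4r+1$ of its parent in $C$.
The children attached in an interval correspond to distinct edges within $2r$ of that interval in $B_C$.
This proves (b).

Call two distinct flats \emph{neighbors} if the segment between them has length at most $r$ and passes through no other flat.
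By the choice of $r$, any two flats of $C$ are joined by a chain of neighbors.
There are finitely many types, and $G_C$ shifts heights by constants.
So, for a uniform $c$, there are chains of neighbors with the lengths, types and heights required in (c) and (d).
These chains may backtrack, and it remains to turn them into tours.

For each flat $u\in C$, choose $\tau_u\in G_u$ acting on $E_u$ as a translation of uniformly bounded length not parallel to $V_C$.
It acts trivially on $V_u$, so it preserves $C$ and all labels.
It translates $L_u$ nontrivially.

Let $w$ be a neighbor of $u$.
The segments $[u,\tau_u^jw]$, $j\in\Z$, start with distinct edges, so all but at most one lead away from $v_0$.
The interior of any such segment is owned by $u$, so $\tau_u^jw$ is a child of $u$.
These children are attached along an arithmetic progression with bounded step and at most one missing term.
For large enough $c$ they are abundant, and one is attached at distance less than $c$ from $o_u$.

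Given a chain of neighbors $u_0,\dots,u_k$, apply a power of $\tau_{u_0}$ to it so that $u_1$ becomes such a child of $u_0$.
Then do the same to the part of the new chain that starts at $u_1$, and so on.
No label changes, and the result is a tour.
\end{proof}

Fix one constant $c$ for both $G$ and $G'$.
Let $C$ and $C'$ be P--sets, both or neither unimodular, with heights $h$ and $h'$ and rooted trees as in the lemma.
Suppose we are given a relation between their types that is \emph{total}, meaning that each type on either side is related to some type on the other.
A pair of flats $(v,v')$ is \emph{admissible} if their types are related and, in the non-unimodular case,
\[|h(v)-h'(v')|\le3c.\]

Let $P$ be a finite set of siblings.
A finite set $F$ \emph{grows from} $P$ if it is obtained from $P$ by repeatedly adding a child of a member, subject to one rule.
The $j$th child taken from $u$, counting from $j=0$, must be attached at a distance in $[2jc,(2j+1)c)$ from $o_u$.
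The rule leaves alternate intervals untouched, and by (c) every interval of length $c$ has a child attached in it.
Hence:
\begin{enumerate}
\item[(G1)] For $u\in F$, every interval of length $5c$ in $L_u$ has a child outside $F$ attached in it.
\item[(G2)] If $w\in F\setminus P$ has parent $u$, then $d(p_w,o_u)\le2c|F|$.
\end{enumerate}

\begin{lemma}[Matching]\label{L:match}
Let $P$ and $P'$ be nonempty sets of at most $n$ siblings in $C$ and $C'$.
Suppose all their heights lie in an interval $[s,t]$ of length at most $n$.
Then there are sets $F$ and $F'$ growing from $P$ and $P'$, of size bounded in terms of $n$ and $c$, and a bijection $F\to F'$ made of admissible pairs.
\end{lemma}
\begin{proof}
We first grow $P$ and $P'$ by sets $W$ and $W'$ of abundant children, so that
\begin{quote}
$(*)$ each member of $P\cup W$ has an admissible partner in $W'$, and each member of $P'\cup W'$ has one in $W$.
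\end{quote}
In the unimodular case, add one tour on each side.

Otherwise, start at a member of $P$.
Follow rising tours until one ends above height $t$, and then falling tours until one ends below $s$.
This takes at most $2n+c+2$ tours.
Let $W$ be the set of flats added.
All heights in $P\cup W$ lie in $[s-c,t+2c]$.
Every number in this range is within $2c$ of the starting height of one of the falling tours.
So it is within $3c$ of the height of a member of $W$ of any prescribed type.
Construct $W'$ in the same way.
Then $(*)$ holds.

For each $x\in P\cup W$, choose an admissible partner $y'\in W'$.
Since $y'$ is abundant, we may take from its parent a new child with the same label, obeying the rule.
Add this copy of $y'$ and pair it with $x$.
Likewise pair each member of $P'\cup W'$ with a new copy of one of its partners in $W$.
The originals on each side are now paired bijectively with the copies on the other.
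Both sets have $|P|+|W|+|P'|+|W'|$ elements.
\end{proof}

\subsubsection{One P--set}
\begin{proposition}\label{P:piece}
Let $C$ and $C'$ be P--sets, both or neither unimodular, with a total relation between their types.
Let $v_0\in C$ and $v_0'\in C'$ be flats.
Let $f_0\colon E_{v_0}\to E_{v_0'}$ be a $\Lambda$-bilipschitz affine map whose linear part restricts to $a\colon V_C\to V_{C'}$.
Define heights using $z$ and $az$, for some nonzero $z\in V_C$.
For each admissible pair $(v,v')$, let $A_{vv'}\colon V_v\to V_{v'}$ be a $\Lambda$-bilipschitz linear map extending $a$.

Then $f_0$ extends to a bijection $f$ from the union of the planes of $X_C$ to the union of the planes of $X_{C'}$ such that:
\begin{enumerate}
\item Each plane $E_v$ with $v\ne v_0$ maps affinely onto a plane $E_{v'}$, where $(v,v')$ is admissible, with linear part $A_{vv'}$.
\item For the metrics of $X_C$ and $X_{C'}$, both $f$ and $f^{-1}$ have a control depending only on $\Lambda$ and the two models.
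\end{enumerate}
\end{proposition}
\begin{proof}
In this proof ``bounded'' means bounded in terms of $\Lambda$ and the two models.
Apply Lemma~\ref{L:tree} with roots $v_0$ and $v_0'$.

\smallskip\noindent\emph{Step 1: matching the lines.}
We match flats in rounds.
Each matched pair $(u,u')$ comes with a $\Lambda$-bilipschitz linear map $A_u$ extending $a$, so $|h(u)-h'(u')|\le\log\Lambda$.
It also comes with an affine map $\beta_u\colon L_u\to L_{u'}$ whose linear part is induced by $A_u$, and which is therefore $\Lambda$-bilipschitz.
In round $0$, match $v_0$ with $v_0'$ and use the maps induced by $f_0$.

After each round the following will hold on both sides.
The matched flats form a subtree containing the root.
If $u$ has just been matched, then every interval of length $5c$ in $L_u$ has an unmatched child attached in it.
If $u$ was matched earlier, then all of its children are matched.

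In the next round, treat each newly matched pair $(u,u')$ as follows.
Partition $L_u$ into half-open intervals $I$ of length $5c\Lambda$.
Both $I$ and $\beta_u(I)$ have length between $5c$ and $5c\Lambda^2$.
Let $P_I$ and $P'_I$ be the sets of unmatched children attached in them.
These sets are nonempty.
By Lemma~\ref{L:tree}(b), their sizes and the differences between their heights are bounded.

Lemma~\ref{L:match} gives an admissible bijection $F_I\to F'_I$ between sets of bounded size growing from $P_I$ and $P'_I$.
For each of its pairs $(w,w')$, put $A_w=A_{ww'}$ and determine $\beta_w$ by $\beta_w(o_w)=o_{w'}$.
The sets used in this round lie in disjoint, previously unmatched branches, so the choices do not conflict.
By (G1), the inductive conditions persist.

A flat at depth $k$ is matched by round $k$.
So the maps $\beta_u$ combine to a bijection $\beta\colon\bigsqcup L_v\to\bigsqcup L_{v'}$.

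\smallskip\noindent\emph{Step 2: $\beta$ is bilipschitz.}
Use the metrics of Lemma~\ref{L:tree}(a).
By symmetry, it suffices to bound the distance from $\beta(p_w)$ to $\beta(o_w)$ for each $w\ne v_0$.
Say $w\in F_I$.
By (G2), all the points $o_{x'}$ with $x'\in F_I'$ are boundedly close to $\beta(I)$.
One of them is $\beta(o_w)$.
If $w\in P_I$, then $\beta(p_w)\in\beta(I)$.
Otherwise $w$ has a parent $x\in F_I$, and by (G2) the point $\beta_x(p_w)$ is boundedly close to $\beta_x(o_x)=o_{x'}$.
Since $\beta(I)$ has bounded length, $\beta$ has bounded bilipschitz constant.

\smallskip\noindent\emph{Step 3: lifting to the planes.}
For a flat $v\in C$ matched with $v'$, let $\pi_v\colon V_v\to V_C$ be orthogonal projection.
Put $\pi_{v'}=a\pi_vA_v^{-1}$, which is a projection onto $V_{C'}$.
At the other vertices use the identity.
All these projections have norm at most $\Lambda^2$.

Since $C$ is a tree, there is a function $\zeta\colon X_C\to V_C$ that is constant on each rung and is affine on each $E_v$ with linear part $\pi_v$.
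One chooses the additive constants successively, moving away from $v_0$.
Define $\zeta'$ similarly, with $\zeta'f_0=a\zeta$ on $E_{v_0}$.
These functions give coordinates $X_C=B_C\times V_C$ and $X_{C'}=B_{C'}\times V_{C'}$.
In both, the sections $b\mapsto(b,y)$ are $(1+\Lambda^2)$-Lipschitz.
On the planes, define
\[f(b,y)=(\beta(b),ay).\]
This bijection extends $f_0$ and satisfies (1).

Suppose a path of length at most $R$ in $X_C$ joins a point $(b_1,y_1)$ of a plane $E_v$ to a point $(b_2,y_2)$ of a plane.
Then $d(b_1,b_2)\le R$.
The path crosses at most $R$ rungs, so $|y_1-y_2|_v\le\Lambda^2Re^{\mu R}$.
Join the image points by moving within $E_{v'}$ to $(\beta(b_1),ay_2)$, and then along a section to $(\beta(b_2),ay_2)$.
By Step 2, the length of this path is bounded in terms of $R$, $\Lambda$ and the models.
The same argument applies to $f^{-1}$.
\end{proof}

\subsubsection{Assembling the P--sets}
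\begin{theorem}\label{T:build}
If $G$ and $G'$ have a certificate, then there is a quasi-isometry $X\to X'$ that matches the planes bijectively, by affine maps.
\end{theorem}
\begin{proof}
Choose an $\eps$-witness for each sign $\eps$ and each pair of types that has one.
Call the nonzero multiples of translates of these finitely many maps \emph{standard}.
The \emph{stretches} of a standard map $A\colon V_v\to V_{v'}$ are the numbers $\log(|Ay|_{v'}/|y|_v)$ for $y\neq0$, together with the numbers $s_D(A)$.
Choose $J$ so that $|\theta_\pm|\le J$ and any two stretches of one standard map differ by at most $J$.
Put $K=3c+2J$ and $\Lambda=e^{K+2J}$.

Call a standard map $A$ \emph{good} if it is $\Lambda$-bilipschitz and
\begin{equation}\label{E:good}
\pm s_D(A)-\theta_\pm(D,A(D))\le K
\end{equation}
for both signs and all unimodular $D\ni v$.
A standard map with some stretch in $[-3c,3c]$ is good, since all its stretches have absolute value at most $3c+J$.

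Suppose $f_0\colon E_{v_0}\to E_{v_0'}$ is affine with good linear part $A_0$, and let $C\ni v_0$ be a P--set.
Put $C'=A_0(C)$ and $a=A_0|_{V_C}$.
By (W1), $(C,C')\in\M$.
If $C$ is unimodular, put $s=s_C(A_0)$ and choose $\eps$ with $\eps s\geq0$.
Otherwise choose either sign.
Relate two types when they have an $\eps$-witness.
This relation is total, by the definition of a certificate.
For each admissible pair $(v,v')$, let $A=A_{vv'}$ be a standard $\eps$-witness, scaled so as to extend $a$.

We claim that $A$ is good.
If $C$ is not unimodular, then $h'(v')-h(v)$ is a stretch of $A$ lying in $[-3c,3c]$.
If $C$ is unimodular, then $s=s_C(A)$ is a stretch of $A$, and $|s|\le K+J$ because $A_0$ is good.
So $A$ is $\Lambda$-bilipschitz.
For unimodular $D\ni v$, condition (W2) gives
\[\eps s_D(A)-\theta_\eps(D,A(D))\le\eps s-\theta_\eps(C,C')\le K.\]
For the opposite sign, the choice of $\eps$ gives
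\[-\eps s_D(A)-\theta_{-\eps}(D,A(D))\le-\eps s+2J\le K .\]
This proves the claim.
Proposition~\ref{P:piece} therefore extends $f_0$ over all planes of $X_C$, with good linear parts.

Start with one affine map of planes whose linear part is standard and has norm $1$, and so is good.
Extend it outward along the tree of P--sets.
Each new P--set contains exactly one flat on which the map is already defined, and the linear part there matches the P--sets at that flat bijectively with those at its image.
We obtain a bijection $f$ between the unions of all planes of $X$ and of $X'$.
Since $\Lambda$ never changes, $f$ and $f^{-1}$ have a common control on all P--sets.

A path of length at most $R$ between points of planes crosses at most $R$ rungs.
It can pass from one P--set to another only within a plane.
So it splits into at most $R+1$ paths, each lying in one $X_C$ and having its ends in planes.
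Hence $f$ is controlled, and so is $f^{-1}$.
The planes are coarsely dense in both models, so $f$ extends to a quasi-isometry.
\end{proof}

Proposition~\ref{P:necessary} and Theorem~\ref{T:build} prove the equivalences stated in the introduction.

\begin{maintheorem}[Cashen]
An algorithm decides, from graph of groups decompositions of two tubular groups, whether the groups are quasi-isometric.
\end{maintheorem}
\begin{proof}
By Proposition~\ref{P:necessary} and Theorem~\ref{T:build}, the groups are quasi-isometric exactly when they have a certificate.
Proposition~\ref{P:decide} decides whether they do.
\end{proof}

\section{Consequences and Examples}
We use certificates to recover two classifications from \cite[Section~5]{Cas10}.

\begin{example}
Suppose that in both groups every flat has two directions and every P--set is unimodular.
Then the set of all pairs of P--sets, with $\theta_\pm=0$, is a certificate, so the groups are quasi-isometric.
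This covers the right-angled Artin groups defined by trees of diameter at least three, for which the result is due to Behrstock and Neumann \cite{BN08}.
\end{example}

\begin{example}
Consider the groups
\[\langle a,b,x,y\mid [a,b]=1,\ x^{-1}a^px=a^rb^s,\ y^{-1}a^qy=a^tb^u\rangle\]
in which $p,q\neq0$ and $(1,0)$, $(r,s)$, $(t,u)$ span three distinct lines.
There is one orbit of flats and one orbit of P--sets, and the P--sets are unimodular.
Choose the norm on $V_v$ so that the three directions meet at angles of $\pi/3$.
Let $0=k_1\le k_2\le k_3$ be the values of $\log(|z|_D/|z|_v)$ on these directions.

Between two such groups, every bijection $\sigma$ of directions is realized by a similarity.
Up to a common additive constant, its numbers $s_D$ are $k'_{\sigma j}-k_j$.
The functions $\theta_\pm$ cancel from (W2).
A $(+)$-witness for the first direction of $G'$ gives a $\sigma$ with $k'_{\sigma j}\le k_j$ for all $j$.
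A $(-)$-witness for the first direction of $G$ gives a $\sigma$ with $k'_{\sigma j}\geq k_j$ for all $j$.
So a certificate forces the two triples to be equal.
Conversely, if they are equal, then $\sigma=\mathrm{id}$ supplies all the witnesses.
Thus $(k_2,k_3)$ is a complete quasi-isometry invariant for this family.
\end{example}

\end{document}
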